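\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vE}{{\bf E}}
\newcommand{\vxi}{{\boldsymbol\xi}}
\newcommand{\vnu}{\hat{\boldsymbol\nu}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\opS}{{\mathbb S}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

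\begin{center}
{\Large\bf A short proof of Langmann's solution\\[1mm]
of the elliptic Calogero--Sutherland model}
\end{center}

\begin{abstract}
We give a short, self-contained proof of Langmann's series formulas
for the eigenvalues and eigenfunctions of the quantum elliptic
Calogero--Sutherland model, and of his convergence theorem with its
original constants. The kernel identity behind the formulas is the
residue theorem for the cube of an elliptic function. Convergence,
the bounds and square integrability follow from one weighted
$\ell^1$ norm and one quadratic equation.

\medskip
\noindent MSC-class: 81Q05, 81Q15, 33E05
\end{abstract}

\section{Introduction}

Langmann \cite{L} expressed the eigenvalues and eigenfunctions of the
elliptic Calogero--Sutherland (eCS) model by explicit infinite
series, and he proved that these converge absolutely under a
non-resonance hypothesis. The purpose of this paper is to give a
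simpler proof of his two main results, Theorems~4.1.2 and~4.3.1 of
\cite{L}. They appear below as Theorems~\ref{thm1} and~\ref{thm2}.
We assume nothing beyond elementary complex analysis.

\subsection{Background}

Let $N\geq2$, $\lambda>1/2$, $\gamma=2\lambda(\lambda-1)$ and
$q=\ee{-\beta/2}$. Put
\begin{equation}\label{theta}
\Theta(\xi)=(1-\xi)\prod_{m\geq1}(1-q^{2m}\xi)(1-q^{2m}/\xi),\qquad
\theta(r)=\tfrac{\ii}{2}\,\ee{-\ii r/2}\,\Theta(\ee{\ii r}).
\end{equation}
The function $\theta$ is odd, and differentiating factor by factor gives
\[
V(r):=-(\log\theta)''(r)=\sum_{m\in\Z}\frac1{4\sin^2[(r+\ii\beta m)/2]}.
\]
The eCS operator is
\[
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\gamma\sum_{j<k}V(x_j-x_k),\qquad \vx\in[-\pi,\pi]^N .
\]
The physical range is $0<q<1$, and $q=0$ is Sutherland's model
\cite{Su}. We allow all complex $q$ with $|q|<1$, because formal
expansions in $q^2$ can then be read off from convergent ones.

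With $z_j=\ee{\ii x_j}$, Langmann expands the eigenfunctions in the
functions
\begin{equation}\label{Fhat}
\hat F_\vm(\vx)=f_\vm(\vz)\Psi_0(\vx)\quad(\vm\in\Z^N),\qquad
\Psi_0(\vx)=\prod_{j<k}\theta(x_k-x_j)^\lambda ,
\end{equation}
where
\begin{equation}\label{fm}
f_\vm(\vz)=\oint\Pi(\vz;\vxi)\prod_{j=1}^N
\frac{\xi_j^{m_j}\,\dd\xi_j}{2\pi\ii\,\xi_j},\qquad
\Pi(\vz;\vxi)=\frac{\prod_{j<k}\Theta(\xi_j/\xi_k)^\lambda}
{\prod_{j,k}\Theta(z_j/\xi_k)^\lambda}.
\end{equation}
The integral is over any circles with
\begin{equation}\label{region}
1<|\xi_1|<\cdots<|\xi_N|<|q|^{-2}.
\end{equation}
Powers of $\Theta$ and $\theta$ are formed factor by factor with the
principal branch. The locally constant phase of $\Psi_0$ plays no
role. As in \cite{L}, an eigenfunction is a solution of
$H\Psi=\cE\Psi$ at the points where the $z_j$ are distinct, and the
theorems do not exclude that it vanishes identically.

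\subsection{The nature of the proof}

The formulas to be proved arise in three stages. A kernel identity
turns $H$ into a difference operator on $\Z^N$, a geometric series
reduces the eigenvalue problem to a scalar equation, and Lagrange's
formula solves that equation. This scheme is Langmann's. We simplify
the arguments that support it.

First, we obtain the kernel identity by summing the residues of
$u^3$, where $u$ is an elliptic function with simple poles at the
particle positions. No addition theorem is used, no three-body sums
occur, and the center-of-mass factor needs no separate treatment.

Second, we measure coefficients in the $\ell^1$ norm whose weight is
the modulus of $\prod_j\xi_j^{m_j}$ on a fixed contour in \eqref{fm}.
The constant $B$ of \cite{L} then bounds the norm of the potential,
and the passage from coefficients to functions is bounded for trivial
reasons. This replaces the estimates of the $f_\vm$ and of the
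$s$-fold sums in \cite[Appendix~C]{L}, and the proof of square
integrability.

Third, we apply Lagrange's formula to the series of absolute values.
A single inequality, \eqref{key} below, then gives convergence and
both of Langmann's bounds. The choice of contours in
\cite[Section~4.2]{L} is not needed.

\subsection{Previous results}

The kernel identity was derived from quantum field theory in
\cite{L1}. The elementary proofs in \cite{L,L4} use a three-term
identity for the Weierstrass $\zeta$-function. From \cite{L4} we take
the device of treating both sets of variables as one set with masses
$\pm1$. Residue arguments are standard for the kernel identities of
Ruijsenaars' difference operators \cite{KNS,AHL}, and ours is a
counterpart for the differential operator. The function $u$ has the
form of the pole ansatz in the hydrodynamics of Calogero--Sutherland
systems; see e.g.\ \cite{SAX}.

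The explicit series were announced in \cite{L2}. The reduction to a
scalar equation is the Brillouin--Wigner or Feshbach--Schur method;
see \cite{DSS} for an account with norm estimates. The convergence
arguments closest to ours are those of \cite{L3} and \cite{LNS}. In
\cite{L3} the case $q=0$ is treated by a geometric majorant on nested
circles. Langmann, Noumi and Shiraishi \cite{LNS} combine Cauchy's
method of majorants with an integral transform to construct
eigenfunctions of the elliptic Ruijsenaars operators. Komori and
Takemura \cite{KT} proved by Kato--Rellich theory that the ordinary
perturbation series of the eCS model in $q^2$ converges. The last
three papers concern other series than the ones considered here.

\subsection{Plan of the paper}

Section~\ref{sec2} contains three preliminary results, and
Section~\ref{sec3} the two theorems with their proofs.
Section~\ref{sec4} comments on their scope. The first two preliminary
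results are proved in the appendices.

\medskip
\noindent\textbf{Notation:} We fix $\vn\in\Z^N$ and put
$L=\{\vm\in\Z^N:\sum_j m_j=\sum_j n_j\}$. The function $\delta_\vn$
on $L$ is $1$ at $\vn$ and $0$ elsewhere. The vector $\vE_{jk}$ has
the entry $1$ in place $j$, the entry $-1$ in place $k$, and zeros
otherwise. A sum over $\vnu$ runs over all $\vnu=\nu\vE_{jk}$ with
$j<k$ and $\nu\in\Z\setminus\{0\}$. We write
\[
S_\nu=\frac{\nu}{1-q^{2\nu}},\qquad
\mu_j=\tfrac12\lambda(N+1-2j),\qquad
\cE_0(\vm)=\sum_{j=1}^N(m_j+\mu_j)^2 .
\]
Thus $S_{-\nu}=q^{2\nu}S_\nu$ for $\nu>0$, which also defines
$S_{-\nu}$ at $q=0$.

\section{Preliminary results}\label{sec2}

\subsection{The kernel identity}

\begin{lemma}\label{kernel}
Let $\vx$ be real with distinct $z_j$, and let $\xi_j=\ee{\ii y_j}$
satisfy \eqref{region}. Then
$F(\vx;\vy)=\Psi_0(\vx)\,\Pi(\vz;\vxi)\,\ee{-\ii\sum_j\mu_jy_j}$ obeys
\[
H(\vx)F(\vx;\vy)=H(\vy)F(\vx;\vy),
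\]
where the argument of $H$ names the variables on which it acts.
\end{lemma}

\noindent(Proof in Appendix~\ref{appA}.)

\subsection{The eigenvalue problem in a weighted $\ell^1$ space}

Choose $p\in(0,1)$ with $|q|^2\leq p^N$, and put
\begin{equation}\label{B}
B=\frac{N(N-1)|\gamma|\,p}{(1-p)^3}.
\end{equation}
The choice $p=q^{2/(N+b)}$ with $b>0$ gives the constant $B$ of
\cite{L}. Let $X$ be the Banach space of functions $\alpha:L\to\C$
for which
\[
\|\alpha\|=\sum_{\vm\in L}|\alpha(\vm)|\,p^{-h(\vm)},\qquad
h(\vm)=\sum_{j=1}^N j(m_j-n_j),
\]
is finite. Note that $\|\delta_\vn\|=1$ and
$|\alpha(\vn)|\leq\|\alpha\|$. Define
$(\opS\alpha)(\vm)=\sum_{\vnu}S_\nu\,\alpha(\vm-\vnu)$.

\begin{prop}\label{prop}
{\rm(a)} The operator $\gamma\opS$ on $X$ has norm at most $B$.

\noindent{\rm(b)} For $\alpha\in X$ the series
$\sum_\vm\alpha(\vm)f_\vm$ converges absolutely and uniformly in
$\vx$, together with all its derivatives. In particular,
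$\Psi=\sum_\vm\alpha(\vm)\hat F_\vm$ is bounded.

\noindent{\rm(c)} If moreover
$(\cE_0-\cE)\alpha-\gamma\opS\alpha=c\,\delta_\vn$ on $L$ with
constants $\cE$ and $c$, then $(H-\cE)\Psi=c\,\hat F_\vn$.
\end{prop}

\noindent(Proof in Appendix~\ref{appB}. The bounds are uniform for
$|q|^2\leq p^N$.)

\subsection{Lagrange's formula}

We use this classical result \cite[\S7.32]{WW} in its formal version,
and we include the usual residue proof.

\begin{lemma}\label{lagrange}
Let $\varphi(t)=\sum_{r\geq0}\varphi_rt^r$ and
$g(t)=\sum_{r\geq0}g_rt^r$ be formal power series, and let $t(\eta)$
be the unique power series with $t=\eta\varphi(t)$. Then
\[
g(t(\eta))=g_0+\sum_{M\geq1}\eta^M\sum_{\ell=0}^{M-1}
(M-\ell)\,c_{M,\ell}\,g_{M-\ell},
\]
where
\begin{equation}\label{c}
c_{M,\ell}=(M-1)!\sum_{\substack{\ell_0+\ell_1+\cdots=M\\
\ell_1+2\ell_2+\cdots=\ell}}\ \prod_{r=0}^{\ell}
\frac{\varphi_r^{\ell_r}}{\ell_r!}\qquad(\ell_r\geq0).
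\end{equation}
\end{lemma}

\begin{proof}
On both sides the coefficient of $\eta^M$ is a polynomial in finitely
many $\varphi_r$ and $g_r$. We may therefore assume that $\varphi$
and $g$ are polynomials and that $\varphi_0\neq0$. Then
$\eta=t/\varphi(t)$ is a local coordinate at $0$, and $M$ times the
coefficient on the left is
\[
\Res\,\eta^{-M}\dd g=\Res\,t^{-M}\varphi(t)^Mg'(t)\,\dd t .
\]
By the multinomial theorem, the coefficient of $t^\ell$ in
$\varphi(t)^M$ is $Mc_{M,\ell}$.
\end{proof}

\section{The solution to all orders}\label{sec3}

\subsection{The implicit solution}

For $\zeta\in\C$ put
\[
e(\vm)=\cE_0(\vm)-\cE_0(\vn),\qquad
d(\zeta)=\min_{\vm\in L\setminus\{\vn\}}|e(\vm)-\zeta| .
\]
The minimum exists because $e(\vm)\to\infty$ as $|\vm|\to\infty$.
When $d(\zeta)>0$, let $R_\zeta$ be multiplication by the function
\[
R_\zeta(\vm)=\frac1{e(\vm)-\zeta}\quad(\vm\neq\vn),\qquad
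R_\zeta(\vn)=0 .
\]
Its norm on $X$ is $1/d(\zeta)$. Define
\begin{equation}\label{GPhi}
G(\zeta)=\sum_{s\geq0}(\gamma R_\zeta\opS)^s\delta_\vn,\qquad
\Phi(\zeta)=-\gamma\,\bigl(\opS\,G(\zeta)\bigr)(\vn).
\end{equation}
Written out, with $\vn^{(\kappa)}=\vn+\vnu_1+\cdots+\vnu_\kappa$,
these are the series of \cite{L}:
\begin{align}
G(\zeta;\vm)&=\delta_\vn(\vm)+\sum_{s\geq1}\gamma^s
\sum_{\substack{\vnu_1,\ldots,\vnu_s\\ \vn^{(s)}=\vm}}\
\prod_{\kappa=1}^sS_{\nu_\kappa}
\prod_{\kappa=1}^{s}R_\zeta(\vn^{(\kappa)}),\label{G}\\
\Phi(\zeta)&=-\sum_{s\geq2}\gamma^s
\sum_{\substack{\vnu_1,\ldots,\vnu_s\\ \vn^{(s)}=\vn}}\
\prod_{\kappa=1}^sS_{\nu_\kappa}
\prod_{\kappa=1}^{s-1}R_\zeta(\vn^{(\kappa)}).\label{Phi}
\end{align}

\begin{theorem}\label{thm1}
Let $d(\zeta)>0$ and $\Psi=\sum_\vm G(\zeta;\vm)\hat F_\vm$. The
identity
\begin{equation}\label{defect}
\bigl(H-\cE_0(\vn)-\zeta\bigr)\Psi=\bigl(\Phi(\zeta)-\zeta\bigr)\hat F_\vn
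\end{equation}
always holds in the sense of formal power series in $q^2$. It holds
for the actual sums whenever the series for $G(\zeta)$ converges in
$X$, in particular if $d(\zeta)>B$. Hence every solution of
$\zeta=\Phi(\zeta)$, in either sense, gives an eigenfunction $\Psi$
with eigenvalue $\cE_0(\vn)+\zeta$.
\end{theorem}

\begin{proof}
Suppose that the series converges in $X$. For $d(\zeta)>B$ this
follows from Proposition~\ref{prop}(a). Then
$G=\delta_\vn+\gamma R_\zeta\opS G$, so
$(e-\zeta)G-\gamma\opS G$ vanishes at every $\vm\neq\vn$. Since
$G(\zeta;\vn)=1$, its value at $\vn$ is $\Phi(\zeta)-\zeta$.
Proposition~\ref{prop}(c) gives \eqref{defect}.

For the formal statement, choose $p$ so small that $B<d(\zeta)$. All
series then converge uniformly for $|q|^2\leq p^N$, and locally
uniformly in $\zeta$. Their terms are holomorphic in $(q^2,\zeta)$,
so we may compare Taylor coefficients in $q^2$. These are holomorphic
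in $\zeta$, so a formal solution $\zeta(q^2)$ may be substituted.
\end{proof}

\subsection{The explicit solution}

Let $a\in\R$ and $\Delta>0$ satisfy $d(a)\geq\Delta$. Define
$\varphi_r$ and $G_r(\vm)$ by
\[
\varphi(t)=\Phi(a+t)-a=\sum_{r\geq0}\varphi_rt^r,\qquad
G(a+t;\vm)=\sum_{r\geq0}G_r(\vm)\,t^r .
\]
Explicitly, one inserts
$R_{a+t}(\vm)=\sum_{k\geq0}t^kR_a(\vm)^{1+k}$ in \eqref{G} and
\eqref{Phi} and collects powers of $t$. In \cite{L} these
coefficients are called $\Phi^{(r)}_\vn(a)$ and $G^{(r)}_\vn(a;\vm)$.
With $c_{M,\ell}$ as in \eqref{c}, put
\begin{align}
\cE_\vn&=\cE_0(\vn)+a+t(\eta),\qquad
t(\eta)=\sum_{M\geq1}\eta^Mc_{M,M-1},\label{En}\\
\alpha_\vn(\vm)&=G_0(\vm)+\sum_{M\geq1}\eta^M\sum_{\ell=0}^{M-1}
(M-\ell)\,c_{M,\ell}\,G_{M-\ell}(\vm),\label{an}
\end{align}
and $\Psi_\vn=\sum_\vm\alpha_\vn(\vm)\hat F_\vm$. Here $\eta$ is
Langmann's book-keeping parameter, and his formulas are these with
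$\eta=1$.

\begin{theorem}\label{thm2}
{\rm(A)} For all $N$, $\lambda$, $\vn$ and all $a$ as above, these
series solve the eigenvalue equation and are independent of $a$ in
the following formal sense. As power series in $\eta$ and $q^2$, with
$t=t(\eta)$,
\begin{gather}
(H-\cE_\vn)\Psi_\vn=(1-\eta)\,\varphi(t)\,\hat F_\vn,\label{A1}\\
\partial_a\cE_\vn=\frac{1-\eta}{1-\eta\varphi'(t)},\qquad
\partial_a\alpha_\vn(\vm)=\frac{(1-\eta)\,G'(a+t;\vm)}{1-\eta\varphi'(t)},
\label{A2}
\end{gather}
so that each right-hand side carries the factor $1-\eta$.

\noindent{\rm(B)} Suppose that $\Delta>|a|$ and $B<(\Delta-|a|)/3$,
and set $\eta=1$. Then all the series converge absolutely, even when
multiplied out into single terms, and uniformly for $|q|^2\leq p^N$.
The sums $\cE_\vn$ and $\alpha_\vn$ do not depend on $a$, the
function $\Psi_\vn$ is square integrable, and
$H\Psi_\vn=\cE_\vn\Psi_\vn$. With
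$W=\sqrt{(\Delta-B-|a|)^2-4B^2}$,
\begin{align}
|\cE_\vn-\cE_0(\vn)-a|&\leq\rho:=\tfrac12(\Delta-B+|a|-W),\label{Ebound}\\
|\alpha_\vn(\vm)|&\leq\delta_\vn(\vm)
+p^{h(\vm)}\frac{2B}{\Delta-B-|a|+W}.\label{abound}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lagrange}, the series \eqref{En} and \eqref{an} say
that
\begin{equation}\label{fix}
t=\eta\varphi(t),\qquad\alpha_\vn=G(a+t).
\end{equation}

(A) Choose $p$ so small that $B<\Delta$. Then $\varphi(t)$ and
$G(a+t)$ are holomorphic for $|t|<\Delta-B$ and $|q|^2<p^N$, and
$t(\eta)$ converges for small $\eta$ by the implicit function
theorem. Equation \eqref{A1} is \eqref{defect} at $\zeta=a+t$,
because $\Phi(\zeta)-\zeta=\varphi(t)-t=(1-\eta)\varphi(t)$.
Differentiating $\zeta=(1-\eta)a+\eta\Phi(\zeta)$ and
$\alpha_\vn=G(\zeta)$ with respect to $a$ gives \eqref{A2}. Now
compare Taylor coefficients in $\eta$ and $q^2$.

(B) The hypothesis makes $W$ real and positive. We have
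$\Delta-B-\rho=\frac12(\Delta-B-|a|+W)>0$ and
\begin{equation}\label{quad}
\rho\geq|a|,\qquad(\rho-|a|)(\Delta-B-\rho)=B^2 .
\end{equation}
Let $T$ be the operator $|\gamma|\opS$ at $q^2=p^N$. Let $R^+_t$ be
multiplication by $1/(|e(\vm)-a|-t)$ for $\vm\neq\vn$ and by $0$ for
$\vm=\vn$. Put
\[
G^+(t)=\sum_{s\geq0}(R^+_tT)^s\delta_\vn,\qquad
\varphi^+(t)=|a|+\bigl(TG^+(t)\bigr)(\vn).
\]
These power series in $t$ have non-negative terms, which dominate the
terms of $G(a+t)$ and $\varphi(t)$ for all $|q|^2\leq p^N$. The
numerical coefficients in Lemma~\ref{lagrange} are positive. Hence
the Lagrange series formed from $\varphi^+$ and $G^+$, namely
$t^+(\eta)$ and $G^+(t^+(\eta))$, dominate the multiplied-out series
for $t(\eta)$ and $\alpha_\vn$ term by term.

Since $\|T\|\leq B$, $\|R^+_\rho\|\leq1/(\Delta-\rho)$ and
$(T\delta_\vn)(\vn)=0$, a geometric series and \eqref{quad} give
\begin{equation}\label{key}
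\|G^+(\rho)-\delta_\vn\|\leq\frac{B}{\Delta-B-\rho},\qquad
\varphi^+(\rho)\leq|a|+\frac{B^2}{\Delta-B-\rho}=\rho .
\end{equation}
Consider the iterates $\tau_0=0$, $\tau_{k+1}=\eta\varphi^+(\tau_k)$.
They are power series in $\eta$ with non-negative coefficients, and
$\tau_k$ agrees with $t^+$ through order $\eta^k$. By \eqref{key} and
induction, $\tau_k(1)\leq\rho$. Therefore $t^+(1)\leq\rho$, and
$G^+(t^+(1))\leq G^+(\rho)$ at every $\vm$. This proves absolute and
uniform convergence, the bound \eqref{Ebound}, and
$\|\alpha_\vn-\delta_\vn\|\leq B/(\Delta-B-\rho)$, which contains
\eqref{abound}.

By absolute convergence, \eqref{fix} holds at $\eta=1$. Thus
$\zeta=a+t(1)$ solves $\zeta=\Phi(\zeta)$, and
$d(\zeta)\geq\Delta-\rho>B$. Theorem~\ref{thm1} gives
$H\Psi_\vn=\cE_\vn\Psi_\vn$. By Proposition~\ref{prop}(b),
$\Psi_\vn$ is bounded, hence square integrable.

Finally, $\zeta$ is holomorphic in $q^2$ by uniform convergence. At
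$q=0$ only steps with $\nu>0$ remain in \eqref{Phi}. Each of them
lowers $h$, so $\Phi=0$ and $\zeta=0$ there. The function $\Phi$ is
holomorphic near $(q^2,\zeta)=(0,0)$, since
$d(0)\geq\Delta-|a|>B$. By the implicit function theorem,
$\zeta=\Phi(\zeta)$ has only one solution $\zeta(q^2)$ through this
point. So $\zeta$ and $\alpha_\vn=G(\zeta)$ do not depend on $a$.
\end{proof}

\section{Final remarks}\label{sec4}

\noindent\textbf{1.} If $d(0)>0$, part (B) applies with $a=0$ and
$\Delta=d(0)$ for all small $q$. This covers the two cases singled
out in \cite{L}. For $N=2$ we have
$e(\vn+\nu\vE_{12})=2\nu(\nu+n_1-n_2+\lambda)$, which is non-zero for
$\nu\neq0$ if $\lambda\notin\Z$. For $\vn={\bf 0}$ we have
$e(\vm)\in\sum_jm_j^2+\lambda\Z$, which is non-zero for
$\vm\neq{\bf 0}$ if $\lambda$ is irrational.

\medskip
\noindent\textbf{2.} Part (B) is slightly stronger than its original.
It admits $p=q^{2/N}$, that is $b=0$, which gives the smallest $B$.
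It also gives holomorphy in $q^2$ and absolute convergence of the
multiplied-out series.

\medskip
\noindent\textbf{3.} In \cite{L}, too, part (A) is obtained from
Lagrange's formula as an identity of formal series in $\eta$.
Equations \eqref{A1} and \eqref{A2} spell out what it asserts.
Without a condition such as $\Delta>|a|$ one cannot sum at $\eta=1$,
not even order by order in $q^2$. Indeed, at $q=0$ we have
$t=-\eta a$ and
\[
\alpha_\vn(\vn+\vE_{12})=\frac{\gamma}{e_1-a+\eta a},\qquad
e_1=e(\vn+\vE_{12}).
\]
The Taylor series of this function diverges at $\eta=1$ if
$\gamma\neq0$ and $|e_1-a|\leq|a|$. For $N=2$, $\lambda=2$ and
$n_1-n_2=-3$ we have $e_1=0$, so this happens for every admissible
$a$.

\appendix

\section{Proof of Lemma~\ref{kernel}}\label{appA}

By continuity we may assume $q\neq0$. Write
$(w_1,\ldots,w_{2N})=(\vx,\vy)$, and let $\sigma_J=1$ for $J\leq N$
and $\sigma_J=-1$ for $J>N$. The $w_J$ are distinct modulo the
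lattice $2\pi\Z+\ii\beta\Z$. Insert
$\Theta(\ee{\ii r})=-2\ii\,\ee{\ii r/2}\theta(r)$ in $F$ and use
$\frac\lambda2\sum_{j<k}(y_j-y_k)=\sum_j\mu_jy_j$. Up to a locally
constant factor this gives
\[
F=\exp\Bigl(-\frac{\ii\lambda N}{2}\sum_J\sigma_Jw_J\Bigr)
\prod_{J<K}\theta(w_J-w_K)^{\lambda\sigma_J\sigma_K}.
\]
The function $Z=\theta'/\theta$ is odd and $Z'=-V$. Put
\[
A_J=-\frac{\ii N}2+\sum_{K\neq J}\sigma_KZ(w_J-w_K),\qquad
U_J=\sum_{K\neq J}\sigma_KV(w_J-w_K).
\]
Then $\partial_J\log F=\lambda\sigma_JA_J$ and $\partial_JA_J=-U_J$,
so
\begin{equation}\label{laplace}
\frac1F\sum_J\sigma_J\,\partial_J^2F
=\lambda^2\sum_J\sigma_JA_J^2-\lambda\sum_JU_J .
\end{equation}

Now consider
\[
u(r)=-\frac{\ii N}2+\sum_K\sigma_KZ(r-w_K).
\]
The function $Z$ has period $2\pi$, and $\Theta(q^2\xi)=-\Theta(\xi)/\xi$
gives $Z(r+\ii\beta)=Z(r)-\ii$. Since $\sum_K\sigma_K=0$, the
function $u$ is elliptic. The poles of $Z$ are the lattice points,
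and $Z(\varepsilon)=1/\varepsilon+c\varepsilon+O(\varepsilon^3)$ for
some constant $c$. Hence
\[
u(w_J+\varepsilon)=\frac{\sigma_J}{\varepsilon}+A_J
+(\sigma_Jc-U_J)\varepsilon+O(\varepsilon^2),\qquad
\Res_{w_J}u^3=3\,(\sigma_JA_J^2+\sigma_Jc-U_J).
\]
The residues of the elliptic function $u^3$ add up to zero, so
$\sum_J\sigma_JA_J^2=\sum_JU_J$. The right-hand side of
\eqref{laplace} therefore equals
\[
\lambda(\lambda-1)\sum_{J<K}(\sigma_J+\sigma_K)V(w_J-w_K)
=\gamma\sum_{j<k}\bigl[V(x_j-x_k)-V(y_j-y_k)\bigr],
\]
which is the assertion. \qed

\section{Proof of Proposition~\ref{prop}}\label{appB}

(a) The shift by $\nu\vE_{jk}$ multiplies the weight $p^{-h}$ by
$p^{\nu(k-j)}$. Since $1\leq k-j\leq N-1$ and $|q|^2\leq p^N$, we have
\[
|S_\nu|\,p^{\nu(k-j)}\leq\frac{|\nu|\,p^{|\nu|}}{1-p}
\]
for either sign of $\nu$. The sum over $\nu\neq0$ is at most
$2p/(1-p)^3$, and there are $N(N-1)/2$ pairs $j<k$.

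\medskip
\noindent(b) Take the circles $|\xi_j|=p^{1/2-j}$ in \eqref{fm}. Every
argument of $\Theta$ then has modulus between $p^{N-1/2}$ and
$p^{1/2}$. So $\Pi$ and each of its $\vx$-derivatives is bounded
there, uniformly for real $\vx$ and $|q|^2\leq p^N$. For $\vm\in L$
the modulus of $\prod_j\xi_j^{m_j-n_j}$ is $p^{-h(\vm)}$. Thus
$f_\vm$ and each of its derivatives is bounded by a constant times
$p^{-h(\vm)}$, which proves (b).

\medskip
\noindent(c) Expanding the logarithms of the factors in \eqref{theta}
gives, for $|q|^2<|\ee{\ii r}|<1$,
\[
\log\Theta(\ee{\ii r})=-\sum_{\nu\neq0}\frac{S_\nu}{\nu^2}\,\ee{\ii\nu r},
\qquad\text{hence}\qquad
V(r)=-\sum_{\nu\neq0}S_\nu\,\ee{\ii\nu r}.
\]
By \eqref{Fhat} and \eqref{fm} we have
$F=\sum_{\vm\in\Z^N}\hat F_\vm(\vx)\,\ee{-\ii\sum_j(m_j+\mu_j)y_j}$.
Comparing Laurent coefficients in $\vxi$ in Lemma~\ref{kernel} yields
\[
H\hat F_\vm=\cE_0(\vm)\hat F_\vm-\gamma\sum_{\vnu}S_\nu\hat F_{\vm+\vnu}.
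\]
By (b) we may apply $H$ to $\Psi$ term by term. The resulting double
sum over $\vm$ and $\vnu$ converges absolutely by the bounds in (a)
and (b). Shifting its index $\vm$ we obtain
\[
(H-\cE)\Psi=\sum_{\vm\in L}\bigl[(\cE_0(\vm)-\cE)\alpha(\vm)
-\gamma(\opS\alpha)(\vm)\bigr]\hat F_\vm=c\,\hat F_\vn . \qed
\]

\end{document}
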